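# A short proof that duality preserves Betti degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briggs, McCormick and Pollitz proved that a module of finite complete intersection dimension and its derived dual have Betti numbers with the same leading term. We deduce this from Gulliksen's finiteness theorem and one long exact sequence. The leading coefficient turns out to be an infimum over mapping cones, and duality takes cones to cones. Separately, we give a direct proof that duality preserves cohomological jump loci.

## 1. Introduction

Let $A$ be a commutative noetherian local ring with residue field $k$. Let $B=A/(f_1,\dots,f_c)$, where $f_1,\dots,f_c$ is a regular sequence. Write $\mathcal C$ for the full subcategory of $\mathsf D(B)$ consisting of the complexes that are perfect over $A$. It is closed under shifts and cones, and it contains every finitely generated $B$-module of finite projective dimension over $A$.

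For $M\in\mathcal C$ put
$$M^*=\operatorname{RHom}_B(M,B),\qquad E^i(M)=\operatorname{Ext}^i_B(M,k),\qquad \beta_i(M)=\dim_kE^i(M).$$
By Gulliksen's theorem, recalled in Section 2, $E(M)=\bigoplus_iE^i(M)$ is finitely generated over the ring of cohomology operators
$$S=k[\chi_1,\dots,\chi_c],\qquad \deg\chi_j=2.$$
So $P_M(t)=\sum_i\beta_i(M)t^i$ converges on $0<t<1$ to a nonnegative rational function. For each $d\ge0$ we may therefore define
$$e_d(M)=\lim_{t\to1^-}(1-t)^dP_M(t)\in[0,\infty].$$
These numbers do not change when $M$ is shifted, and $e_0(M)$ is the total Betti number.

**Theorem 1.** *For every $M\in\mathcal C$ and every $d\ge0$,*
$$e_d(M)=e_d(M^*).$$
*Consequently $E(M)$ and $E(M^*)$ have the same dimension and multiplicity over $S$. The complexes $M$ and $M^*$ have the same complexity and Betti degree, and the quasi-polynomials that eventually give their Betti numbers have the same leading term.*

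This is the main theorem of Briggs, McCormick and Pollitz, in its full form for complexes [BMP, Theorem 3.6].

### Previous results

Avramov and Buchweitz [AB] proved that $M$ and $M^*$ have the same complexity. Other proofs, in various settings, are due to Bergh and Jorgensen [BJ], Stevenson [St], and Liu and Pollitz [LP].

I know of two proofs that the leading coefficients agree.

* The proof in [BMP] constructs a dg $S$-module structure on $\operatorname{RHom}_B(M,k)$ and defines its jump loci. It shows that these are closed. It then shows that they are invariant under duality, using an extension of the residue field, a reduction to codimension one, and the Eilenberg–Moore comparison theorem. Finally it passes to maximal complexity by Noether normalization and reads off the Betti degree from the loci.
* As noted in [BMP, Remark 3.7], the result also follows from a theorem of Eisenbud, Peeva and Schreyer [EPS, Theorem 4.3]. That theorem identifies the Betti degree with the rank of a generic matrix factorization, using the theory of higher matrix factorizations.

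### What is new

The contribution of this paper is the proof, which rests on the formula for $e_d$ in Proposition 2. It uses no dg algebra, support theory, matrix factorizations, spectral sequences or residue field extensions. It also never compares the action of $S$ on $E(M)$ with its action on $E(M^*)$.

Cones of cohomology operators are a standard tool; see [AI]. The closest earlier argument is that of [BJ], which proves equality of complexities by induction along such cones, using operators that commute with duality. That argument discards a polynomial error term, which matters for the leading coefficient. We control the error by taking high powers of the operator, an idea modelled on Lech's limit formula [Le]. Cones are also used in [BJT] to compute a different, alternating, multiplicity.

Section 2 recalls two classical facts. Section 3 contains the proof, and Section 4 translates it into the usual invariants. Section 5 is independent of the rest. It shortens the proof of the other duality theorem of [BMP], on jump loci.

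## 2. Two classical facts

Each $M\in\mathcal C$ has finitely generated total homology. It therefore has a minimal free resolution $F$ over $B$, with $F_i=0$ for $i\ll0$ and $\operatorname{rank}F_i=\beta_i(M)<\infty$.

**(G) Finite generation** (Gulliksen [Gu], Eisenbud [Ei]; see also [Av2, §9.1]). *There are morphisms $\tau_1,\dots,\tau_c\colon M\to\Sigma^2M$ whose induced maps $\chi_1,\dots,\chi_c$ make $E(M)$ a finitely generated graded $S$-module.*

Eisenbud constructs the $\tau_j$ on any complex of free $B$-modules. Finite generation is usually stated for modules, and the case of complexes follows by truncation. Indeed, for large $n$ the complex $F_{\ge n}$ resolves a shifted module. This module has finite projective dimension over $A$, because $F$ and $F_{<n}$ are perfect over $A$. So $E^{\ge n}(M)$ is finitely generated, while $E^{<n}(M)$ is finite-dimensional.

By lifting coefficients from $k$ to $B$ and composing the $\tau_j$, we see that multiplication by any homogeneous element of $S$ of degree $s$ is induced by a morphism $M\to\Sigma^sM$.

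**(D) Biduality.** *If $M\in\mathcal C$, then $M^*\in\mathcal C$ and $M^{**}\cong M$.*

Indeed, the Koszul complex gives $\operatorname{RHom}_A(B,A)\cong\Sigma^{-c}B$. By adjunction, $M^*\cong\Sigma^c\operatorname{RHom}_A(M,A)$ in $\mathsf D(B)$, and this is perfect over $A$. The evaluation map
$$M\to\operatorname{RHom}_A(\operatorname{RHom}_A(M,A),A),$$
computed with an injective resolution of $A$, is $B$-linear. It is a quasi-isomorphism because $M$ is perfect over $A$.

## 3. The proof

**Proposition 2.** *For $M\in\mathcal C$ and $d\ge1$,*
$$e_d(M)=\inf\left\{\frac{e_{d-1}(\operatorname{cone}u)}{s}\ :\ s\ge1,\ \ u\colon M\to\Sigma^sM\text{ in }\mathsf D(B)\right\}.$$

*Proof.* Write $E=E(M)$. Let $u\colon M\to\Sigma^sM$ be any morphism, with cone $C$. Let $K$ be the kernel of the induced map $E\to E$ of degree $s$, and let $K(t)$ be its Hilbert series. Counting dimensions in the exact sequence
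$$E^{i-1-s}\to E^{i-1}\to E^i(C)\to E^{i-s}\to E^i$$
gives
$$P_C(t)=t(1-t^s)P_M(t)+t^s(1+t)K(t).$$
Multiply by $(1-t)^{d-1}/s$ and let $t\to1^-$. We obtain
$$e_d(M)\ \le\ \frac{e_{d-1}(C)}{s}\ \le\ e_d(M)+\frac{2\dim_kK}{s}.$$
It remains to find morphisms $u$ with $s$ arbitrarily large and $\dim_kK$ bounded.

Let $T\subseteq E$ be the submodule of elements killed by a power of $S_+=(\chi_1,\dots,\chi_c)$. By (G), $T$ is finite-dimensional. No associated prime of $E/T$ contains $S_+$. So homogeneous prime avoidance gives a homogeneous $x\in S$, of some degree $m>0$, that is a nonzerodivisor on $E/T$. (If $E=T$, take $x=0$ and $m=2$.)

For every $n\ge1$, multiplication by $x^n$ is induced by a morphism $M\to\Sigma^{nm}M$, and its kernel on $E$ lies in $T$. ∎

**Proof that $e_d(M)=e_d(M^*)$.** We use induction on $d$, for all $M\in\mathcal C$ at once. By (D), it suffices at each step to prove $e_d(M^*)\le e_d(M)$.

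Let $d=0$. We may assume $e_0(M)<\infty$, so the minimal resolution $F$ of $M$ has finite total rank. Then $\operatorname{Hom}_B(F,B)$ is a minimal resolution of $M^*$ with the same total rank.

Let $d\ge1$, and let $u\colon M\to\Sigma^sM$ have cone $C$. The dual morphism $\Sigma^su^*\colon M^*\to\Sigma^sM^*$ has cone $\Sigma^{s+1}C^*$. Proposition 2 for $M^*$ and the induction hypothesis for $C$ give
$$e_d(M^*)\le\frac{e_{d-1}(C^*)}{s}=\frac{e_{d-1}(C)}{s}.$$
Taking the infimum over $s$ and $u$ gives $e_d(M^*)\le e_d(M)$, by Proposition 2 for $M$. ∎

## 4. Translation into the usual invariants

To finish the proof of Theorem 1, we recall why the numbers $e_d$ determine the other invariants in its statement. This material is standard.

Let $M\ne0$, and let $d$ be the Krull dimension of $E(M)$ over $S$. If $d=0$, then the Betti numbers eventually vanish, the complexity is $0$, and the multiplicity of $E(M)$ is its length $e_0(M)$.

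Suppose $d\ge1$. Apply the Hilbert–Serre theorem to the even and odd parts of $E(M)$. It gives polynomials $q_0$ and $q_1$ whose values are $\beta_i(M)$ for large even and large odd $i$, respectively. The larger of their degrees is $d-1$, so $d$ is the complexity of $M$.

Let $a_0$ and $a_1$ be their coefficients in degree $d-1$. Avramov [Av1] showed that $a_0=a_1$, and we include the usual length count. The resolution $F$ is exact in high degrees. Localizing it at a minimal prime of $B$ and counting lengths gives
$$\beta_n-\beta_{n+1}+\dots+\beta_{n+2r}\ge0\qquad(n\gg0,\ r\ge0).$$
Divide by $n^{d-1}$ and let $n\to\infty$ through each parity. This gives $(r+1)a_0\ge ra_1$ and $(r+1)a_1\ge ra_0$ for all $r$. Hence $a_0=a_1$; call this positive number $a$.

Thus $\beta_i(M)\sim a\,i^{d-1}$, and so $P_M(t)\sim a\,(d-1)!\,(1-t)^{-d}$ as $t\to1^-$. It follows that:

* the complexity $d$ is the least index for which $e_d(M)$ is finite;
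* the leading term of both $q_0$ and $q_1$ is $e_d(M)\,i^{d-1}/(d-1)!$;
* the Betti degree, defined as $2^{d-1}(d-1)!\,a$, equals $2^{d-1}e_d(M)$;
* the multiplicity of $E(M)$ is $2^de_d(M)$, because its even and odd parts have Hilbert polynomials $q_0(2j)$ and $q_1(2j+1)$ once the $\chi$'s are given degree one.

This completes the proof of Theorem 1. ∎

The two corollaries in [BMP] follow as they do there.

**Corollary 3.** *Let $R$ be a noetherian local ring. Let $N$ be an $R$-complex with finitely generated total homology and finite complete intersection dimension. Then $N$ and $\operatorname{RHom}_R(N,R)$ have the same complexity and Betti degree.*

*Proof.* By definition there is a flat local map $R\to B$, with $B=A/(f_1,\dots,f_c)$ as above, such that $B\otimes_RN\in\mathcal C$. This faithfully flat base change commutes with dualizing $N$, detects boundedness of homology, and preserves minimal resolutions. Apply Theorem 1. ∎

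**Corollary 4.** *If $A$ is Gorenstein and $M\in\mathcal C$, then the Bass numbers $\dim_k\operatorname{Ext}^i_B(k,M)$ and the Betti numbers of $M$ have the same leading term.*

*Proof.* The ring $B$ is Gorenstein, say of dimension $g$. By (D),
$$\operatorname{RHom}_B(k,M)\cong\operatorname{RHom}_B(M^*,\operatorname{RHom}_B(k,B))\cong\Sigma^{-g}\operatorname{RHom}_B(M^*,k).$$
So the $i$th Bass number of $M$ is $\beta_{i-g}(M^*)$. Apply Theorem 1. ∎

## 5. Complement: jump loci

The proof above does not use jump loci. Their invariance under duality [BMP, Theorem 2.8] is of independent interest, so we prove it too, in the dg generality of [BMP].

The isomorphism in Step 2 below is the one used in [BMP]; see also [LP] for duality over exterior algebras. The simplification is to apply it to a finite-dimensional model. The theorem then says that a matrix and its transpose have the same rank. Closedness of the loci, field extensions and reduction to codimension one all become unnecessary.

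**Setting.** In this section $A$ is a nonnegatively graded, strictly graded-commutative local dg algebra, with $A_0$ noetherian local and with residue field $k$. The elements $f_1,\dots,f_c$ of the maximal ideal of $A_0$ are arbitrary, and
$$B=A\langle y_1,\dots,y_c\mid\partial y_j=f_j\rangle$$
is their Koszul complex. Then $\Lambda=k\otimes_AB$ is an exterior algebra with zero differential.

The graded $k$-dual $V^\vee$ of a dg $\Lambda$-module $V$ has the structure
$$\partial\phi=-(-1)^{|\phi|}\phi\circ\partial,\qquad y_j\phi=(-1)^{|\phi|}\phi\circ y_j.\tag{1}$$
If $V_i=0$ for $i\gg0$, let $L(V)$ be the dg $S$-module $S\otimes_kV$ with differential
$$1\otimes\partial+\sum_j\chi_j\otimes y_j.$$
The functor $L$ commutes with shifts. It also preserves quasi-isomorphisms, because its $S_+$-adic filtration is finite in each degree and has direct sums of shifts of $V$ as successive quotients.

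Let $M$ be a dg $B$-module that is perfect over $A$. Choose a bounded below semifree resolution $F\to M$ over $B$, and put $\overline M=k\otimes_AF$. Thus $\overline M^\vee=\operatorname{Hom}_A(F,k)$.

For a homogeneous prime $\mathfrak p$ of $S$, with graded residue field $\kappa(\mathfrak p)$, the definitions in [BMP, 1.4 and 1.6] are
$$\operatorname{crk}_{\mathfrak p}M=\operatorname{rank}_{\kappa(\mathfrak p)}H\big(\kappa(\mathfrak p)\otimes^{\mathsf L}_SL(\overline M^\vee)\big),\qquad \mathrm V^i(M)=\{\mathfrak p:\operatorname{crk}_{\mathfrak p}M\ge i\}.$$
Both are unchanged by shifting $M$.

**Theorem 5.** *The dg module $M^*=\operatorname{RHom}_B(M,B)$ is perfect over $A$, and $\operatorname{crk}_{\mathfrak p}M=\operatorname{crk}_{\mathfrak p}M^*$ for all $\mathfrak p$. Hence $\mathrm V^i(M)=\mathrm V^i(M^*)$ for all $i$.*

*Proof.* For finite-dimensional $V$, let $D_V(\chi)$ be the matrix of the differential of $L(V)$ in a homogeneous basis of $V$. Let $\rho(V)$ be its rank over $\kappa(\mathfrak p)$, that is, the largest size of a minor not in $\mathfrak p$.

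*Step 1: a finite model.* Call a finite-dimensional dg $\Lambda$-module $W$ a *model* of $M$ if $W\cong\overline M$ in $\mathsf D(\Lambda)$.

Models exist. Since $M$ is perfect over $A$, the space $H(\overline M)$ is finite-dimensional. Killing cycles degree by degree therefore gives a bounded below, degreewise finite-dimensional semifree resolution $U$ of $\overline M$ over $\Lambda$. Take $W=U/(U_{>n}+\partial U_{n+1})$ for large $n$.

Let $W$ be any model. Since $\overline M$ is semifree, there is a quasi-isomorphism $\overline M\to W$, and so $L(W^\vee)\simeq L(\overline M^\vee)$.

The derived tensor product of $\kappa(\mathfrak p)$ with $L(W^\vee)$ agrees with the ordinary one. Indeed, $\kappa(\mathfrak p)$ has a finite resolution by graded flat $S$-modules, and the augmented resolution stays exact on tensoring with the graded-free module $L(W^\vee)$. Rank–nullity now gives
$$\operatorname{crk}_{\mathfrak p}M=\dim_kW-2\rho(W^\vee).\tag{2}$$

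*Step 2: $W^\vee$ is a model of $\Sigma^{-c}M^*$.* Taking the coefficient of $y_1\cdots y_c$ in a product is a perfect pairing on $B$ over $A$. It gives an isomorphism of dg $B$-modules $B\cong\Sigma^c\operatorname{Hom}_A(B,A)$. By adjunction,
$$\Sigma^{-c}M^*\cong\operatorname{Hom}_A(F,A),$$
which is perfect over $A$.

Let $G\to\operatorname{Hom}_A(F,A)$ be a bounded below semifree resolution over $B$. Composing with $A\to k$ gives a morphism of dg $\Lambda$-modules
$$k\otimes_AG\longrightarrow\operatorname{Hom}_A(F,k)=\overline M^\vee.$$
Both $F$ and $G$ are semifree over $A$, so this morphism represents the natural map
$$k\otimes^{\mathsf L}_A\operatorname{RHom}_A(M,A)\to\operatorname{RHom}_A(M,k).$$
That map is an isomorphism for the dg $A$-module $A$, and hence for every perfect one. So $k\otimes_AG\cong W^\vee$ in $\mathsf D(\Lambda)$. By (2),
$$\operatorname{crk}_{\mathfrak p}M^*=\dim_kW-2\rho(W^{\vee\vee}).\tag{3}$$

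*Step 3: transpose.* By (1), in the dual basis $D_{V^\vee}(\chi)$ is the transpose of $D_V(-\chi)$, up to the signs of its columns. The minors of $D_V(\chi)$ are homogeneous polynomials, so replacing $\chi$ by $-\chi$ changes each of them only by a sign. Hence $\rho(V^\vee)=\rho(V)$. Taking $V=W^\vee$ shows that (2) and (3) are equal. ∎
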